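\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stationary solutions for coagulation systems with a source:\\
a short proof of the existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider discrete and continuous coagulation equations with a source of small
clusters, for rate kernels comparable to
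$x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda}$. Ferreira,
Lukkarinen, Nota and Vel\'azquez proved that a stationary solution exists if and
only if $|\gamma+2\lambda|<1$. We give a short proof of this theorem under the
same hypotheses. Multiplying the unknown by a suitable power makes the kernel
bounded. Approximate solutions are then obtained from fixed points of an explicit
quadratic map on probability measures, and a single estimate gives their
compactness. No evolution problem has to be solved, and the kernel is not
regularized. The same inequalities give the optimal upper and lower bounds for
large clusters, and they determine which sources with unbounded support admit a
stationary solution.
\end{abstract}

\tableofcontents

\section{Introduction}

In an aerosol, small clusters are continually produced from the gas phase and
grow by sticking to each other \cite{Fried}. If fragmentation, deposition and
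spatial variations are neglected, the concentrations $n_\alpha$ of clusters made
of $\alpha\in\N$ monomers obey Smoluchowski's equation with a source,
\begin{equation}\label{eq:discrete}
\partial_t n_\alpha=\frac12\sum_{0<\beta<\alpha}K_{\alpha-\beta,\beta}
n_{\alpha-\beta}n_\beta-n_\alpha\sum_{\beta>0}K_{\alpha,\beta}n_\beta+s_\alpha\,.
\end{equation}
When the cluster size is a real variable, the equation reads
\begin{equation}\label{eq:continuous}
\partial_t f(x)=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy
-f(x)\int_0^\infty K(x,y)f(y)\,dy+\eta(x)\,.
\end{equation}
In a stationary state, coagulation has to carry mass to infinite sizes exactly as
fast as the source supplies it. Whether it can do so depends on the rate kernel
$K$. We consider symmetric kernels for which
\begin{equation}\label{eq:kernel}
c_1w(x,y)\le K(x,y)\le c_2w(x,y)\,,\qquad
w(x,y)=x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda}\,,
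\end{equation}
where $0<c_1\le c_2$ and $\gamma,\lambda\in\R$. Ferreira, Lukkarinen, Nota and
Vel\'azquez \cite{FLNV} proved that, for a nonzero source with compact support in
$[1,\infty)$, equations \eqref{eq:discrete} and \eqref{eq:continuous} have a
stationary solution if and only if $|\gamma+2\lambda|<1$. Thus there is a
stationary solution for the Brownian kernel ($\gamma=0$, $\lambda=\frac13$), and
there is none for the free molecular kernel ($\gamma=\frac16$,
$\lambda=\frac12$). Earlier, Dubovskii \cite{Dub} had treated bounded kernels,
and Hayakawa \cite{Hay} had computed the steady states of \eqref{eq:discrete} for
$K=w$ and a source of monomers.

We know of two approaches to this criterion. The existence proof in \cite{FLNV},
which is surveyed in \cite{Fer} and extended to several components in
\cite{FLNV2}, truncates the kernel at two levels and solves the regularized
evolution equation. A dual equation is used to show that the semigroup is weakly
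continuous, and a steady state is obtained from the dynamical fixed point
principle (cf.\ \cite[Theorem 1.2]{EMR}). The truncations are then removed one
after the other, distinguishing four ranges of exponents. Nonexistence is derived
from comparison principles for a nonlocal inequality satisfied by the solution.

Lauren\c{c}ot \cite{Lau} gave alternative proofs based on global moment
estimates, and his work is the closest to ours. It concerns integrable sources
and solutions, with arbitrary support in $(0,\infty)$. His existence theorem
needs an additional monotonicity condition on the kernel. Its proof is also
dynamical: one adds a removal term, uses the well-posedness and weak continuity
of the resulting flow, and builds a weakly compact invariant set in $L^1$ from
several moment bounds and a uniform integrability estimate.

In this paper we prove the criterion in the full generality of \cite{FLNV}, for
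the discrete and the continuous model at once, working only with the stationary
equation. The whole proof consists of Section \ref{sec:reduction} and Sections
\ref{sec:existence} and \ref{sec:nonexistence}. From the literature it uses only
the Schauder--Tychonoff theorem and two textbook facts about convergence of
measures.

\subsection{On the choice of the unknown, the fixed point map and the test
functions}

The proof rests on three choices. The first is that of the unknown. Replacing $f$
by $x^\theta f$ and $K$ by $(xy)^{-\theta}K$ does not change the stationary
equation; see \cite[Chapter 8]{Dub} and \cite{FLNV,Lau}. In \cite{Lau}, $\theta$
is the smaller of the exponents $\gamma+\lambda$ and $-\lambda$, which leads to a
kernel comparable to $x^\mu+y^\mu$ with $\mu=|\gamma+2\lambda|$. We take the
\emph{larger} one. The new kernel is comparable to $\min\{x,y\}^{-\mu}$, so it is
bounded for $x,y\ge1$, and the admissible unknowns are just the finite measures.

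The second choice replaces the evolution problem. A coagulation event lowers the
number of clusters by one. If one new cluster is injected at each event, the
number is conserved, and we obtain a quadratic map which sends probability
measures to probability measures. Once the sizes are capped, this map has a fixed
point, and a multiple of the fixed point solves the capped equation. No invariant
region has to be constructed. The device is similar to the constant-number Monte
Carlo method \cite{SM}, where the vacancy is filled with a copy of an existing
cluster.

The third choice is the test function $\min\{R^{\mu-1}x,x^\mu\}$. It gives in one
step the bound on the total measure, the tightness and the optimal decay rate. It
is a localized version of the test function $x^\mu$, which is used to bound a
moment in \cite[Proposition 2.3 and Lemma 3.3]{Lau}, following \cite{FL}. For
nonexistence we test with $\min\{x,R\}$ and let $R\to\infty$. This idea is not
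new, see \cite[Proposition 2.1]{Lau}; with our unknown it needs only one
pointwise inequality.

\subsection{Notations and plan of the paper}

We write $x\wedge y=\min\{x,y\}$ and $\N=\{1,2,\dots\}$. For a closed subset $X$
of $\R$ or $\R^2$, the spaces $C_b(X)$ and $C_c(X)$ consist of the continuous
functions on $X$ which are bounded and compactly supported, respectively. The
nonnegative Radon measures on $X$ are denoted by $\M_+(X)$, the finite ones by
$\M_{+,b}(X)$, and the probability measures by $\Prob(X)$. Measures are extended
by zero outside $X$, and $\norm{h}=h(X)$. A sequence $h_n$ in $\M_{+,b}(X)$
converges \emph{narrowly} to $h$ if $\int\varphi\,dh_n\to\int\varphi\,dh$ for all
$\varphi\in C_b(X)$.

We use the following standard results, in which $X\subset[1,\infty)$ is closed
and nonempty.
\begin{itemize}
\item[(A)] If $X$ is compact, every sequentially narrowly continuous map
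$\Prob(X)\to\Prob(X)$ has a fixed point. This is the Schauder--Tychonoff theorem
\cite[Theorem 5.28]{Rudin} for the set $\Prob(X)$, which is convex, compact and
metrizable in the $\ast$-weak topology.
\item[(B)] If $h_n\in\M_{+,b}(X)$, $\sup_n\norm{h_n}<\infty$, and
$\sup_nh_n([R,\infty))\to0$ as $R\to\infty$, then a subsequence converges
narrowly in $\M_{+,b}(X)$. This is Prokhorov's theorem \cite[Theorem 5.1]{Bill}.
\item[(C)] If $h_n\to h$ narrowly on $X$, then $h_n\otimes h_n\to h\otimes h$
narrowly on $X^2$ \cite[Theorem 2.8]{Bill}.
\end{itemize}
In \cite{Bill}, (B) and (C) are stated for probability measures. The general case
follows by normalization, and it is trivial when $\norm{h_n}\to0$.

Section \ref{sec:setting} contains the statements and the reduction to a bounded
kernel. Existence is proved in Section \ref{sec:existence} and nonexistence in
Section \ref{sec:nonexistence}. Section \ref{sec:estimates}, which is not needed
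for the main results, draws two further consequences from the same inequalities.

\section{Setting and main results}\label{sec:setting}

\subsection{Definition of solution and main results}

Throughout the paper, the set of cluster sizes is
\[
S=[1,\infty)\quad\text{(continuous model)}\qquad\text{or}\qquad
S=\N\quad\text{(discrete model)}.
\]
The assumptions on the kernel and on the source are
\begin{align}
&K:S^2\to(0,\infty)\text{ is continuous, symmetric and satisfies
\eqref{eq:kernel} on }S^2\,,\label{eq:condK}\\
&\eta\in\M_{+,b}(S)\,,\quad\eta\neq0\,,\quad
\supp\eta\subset[1,L_\eta]\ \text{ for some }L_\eta\ge1\,.\label{eq:condeta}
\end{align}
We denote the rate of mass injection by $J=\int x\,\eta(dx)$, and for a function
$\varphi$ on $S$ we set
\[
D\varphi(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)\,.
\]

\begin{definition}\label{def:solution}
A measure $f\in\M_+(S)$ is a stationary injection solution if
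\begin{equation}\label{eq:moment}
\int\big(x^{\gamma+\lambda}+x^{-\lambda}\big)f(dx)<\infty
\end{equation}
and, for every $\varphi\in C_c(S)$,
\begin{equation}\label{eq:weakf}
\frac12\iint K(x,y)D\varphi(x,y)\,f(dx)f(dy)=\int\varphi(x)\,\eta(dx)\,.
\end{equation}
\end{definition}

For $S=[1,\infty)$ this is \cite[Definition 2.1]{FLNV}. Indeed, the measures in
that definition vanish on $(0,1)$, and the restrictions to $S$ of the functions
in $C_c((0,\infty))$ are precisely the elements of $C_c(S)$. For $S=\N$ it is
\cite[Definition 5.1]{FLNV}, with $n_\alpha=f(\{\alpha\})$ and
$s_\alpha=\eta(\{\alpha\})$. The next two statements are therefore
\cite[Theorems 2.3 and 2.4]{FLNV} in the continuous case and
\cite[Theorems 5.2 and 5.3]{FLNV} in the discrete case.

\begin{theorem}\label{thm:existence}
Let \eqref{eq:condK} and \eqref{eq:condeta} hold. If $|\gamma+2\lambda|<1$, there
exists a stationary injection solution $f\neq0$.
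\end{theorem}

\begin{theorem}\label{thm:nonexistence}
Let \eqref{eq:condK} and \eqref{eq:condeta} hold. If $|\gamma+2\lambda|\ge1$,
there is no stationary injection solution.
\end{theorem}

\subsection{Reduction to a bounded kernel}\label{sec:reduction}

We define
\[
\mu=|\gamma+2\lambda|\,,\qquad a=\max\{\gamma+\lambda,-\lambda\}\,,\qquad
k(x,y)=(xy)^{-a}K(x,y)\,.
\]
The exponents $\gamma+\lambda$ and $-\lambda$ are, in some order, $a$ and
$a-\mu$. Hence $w(x,y)=(xy)^a(x^{-\mu}+y^{-\mu})$, and \eqref{eq:kernel} gives
\begin{equation}\label{eq:k}
c_1(x\wedge y)^{-\mu}\le k(x,y)\le2c_2(x\wedge y)^{-\mu}\le2c_2\,,
\qquad x,y\in S\,.
\end{equation}

\begin{lemma}\label{lem:reduction}
A measure $f\in\M_+(S)$ is a stationary injection solution if and only if the
measure $h(dx)=x^af(dx)$ is finite and satisfies
\begin{equation}\label{eq:weakh}
\frac12\iint k(x,y)D\varphi(x,y)\,h(dx)h(dy)=\int\varphi(x)\,\eta(dx)
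\end{equation}
for all $\varphi\in C_c(S)$. In that case \eqref{eq:weakh} holds for all
$\varphi\in C_b(S)$.
\end{lemma}

\begin{proof}
On $S$ we have $x^a\le x^{\gamma+\lambda}+x^{-\lambda}\le2x^a$, so
\eqref{eq:moment} says that $h$ is finite. Since $K\,f\otimes f=k\,h\otimes h$,
equations \eqref{eq:weakf} and \eqref{eq:weakh} coincide. Every
$\varphi\in C_b(S)$ is the pointwise limit of a uniformly bounded sequence in
$C_c(S)$. The measures $k\,h\otimes h$ and $\eta$ are finite, so the last claim
follows by dominated convergence.
\end{proof}

\section{Existence result}\label{sec:existence}

We first solve the problem in which the size of a newly formed cluster is capped
at $N$. Then we bound the tails of the solutions uniformly in $N$, and let
$N\to\infty$.

\begin{proposition}\label{prop:capped}
Let \eqref{eq:condK} and \eqref{eq:condeta} hold, let $N\ge L_\eta$ be an
integer, and set $S_N=S\cap[1,N]$. There is $h_N\in\M_{+,b}(S_N)$ such that, for
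all continuous functions $\varphi$ on $S_N$,
\begin{equation}\label{eq:capped}
\frac12\iint k(x,y)\big[\varphi(x)+\varphi(y)-\varphi((x+y)\wedge N)\big]
h_N(dx)h_N(dy)=\int\varphi(x)\,\eta(dx)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar\eta=\eta/\norm{\eta}$. For $p\in\Prob(S_N)$ we define a signed measure
on $S_N$ by
\[
Tp=p+\frac1{4c_2}\iint k(x,y)
\big[\delta_{(x+y)\wedge N}+\bar\eta-\delta_x-\delta_y\big]\,p(dx)p(dy)\,.
\]
The bracket has total measure zero, so $Tp(S_N)=1$. By the symmetry of $k$ and
\eqref{eq:k}, the two subtracted terms add up to the measure
\[
\Big(\frac1{2c_2}\int k(x,y)\,p(dy)\Big)p(dx)\le p(dx)\,.
\]
Thus $Tp\in\Prob(S_N)$. If $\varphi$ is continuous, $\int\varphi\,d(Tp)$ is the
integral of a fixed continuous function on $S_N^2$ with respect to $p\otimes p$.
Hence $T$ is continuous by (C), and it has a fixed point $p$ by (A). The identity
$Tp=p$ means that
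\[
\iint k(x,y)\big[\delta_x+\delta_y-\delta_{(x+y)\wedge N}\big]\,p(dx)p(dy)
=Z\bar\eta\,,\qquad Z=\iint k(x,y)\,p(dx)p(dy)>0\,.
\]
Therefore $h_N=(2\norm{\eta}/Z)^{1/2}\,p$ satisfies \eqref{eq:capped}.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose that $\mu<1$. For $R>0$, let $\varphi_R(x)=\min\{R^{\mu-1}x,x^\mu\}$.
Then
\[
k(x,y)D\varphi_R(x,y)\ge c_1(1-\mu)\,\mathbf 1_{\{x\ge R\}}\mathbf 1_{\{y\ge R\}}\,,
\qquad x,y\in S\,.
\]
\end{lemma}

\begin{proof}
The function $q(x)=\varphi_R(x)/x=\min\{R^{\mu-1},x^{\mu-1}\}$ is nonincreasing,
and so
\begin{equation}\label{eq:subadd}
D\varphi_R(x,y)=x\,[q(x)-q(x+y)]+y\,[q(y)-q(x+y)]\ge0
\end{equation}
for all $x,y$. By symmetry it remains to consider $R\le x\le y$. There the
concavity of $t\mapsto t^\mu$ gives
\[
D\varphi_R(x,y)=x^\mu-\big[(x+y)^\mu-y^\mu\big]\ge x^\mu-\mu\,xy^{\mu-1}
\ge(1-\mu)x^\mu\,,
\]
while $k(x,y)\ge c_1x^{-\mu}$ by \eqref{eq:k}.
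\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence} (existence)]
We take $\varphi=\varphi_R$ in \eqref{eq:capped}. Since $\varphi_R$ is
nondecreasing, the bracket in \eqref{eq:capped} is at least $D\varphi_R(x,y)$.
Lemma \ref{lem:test} then yields
\begin{equation}\label{eq:tail}
\frac{c_1(1-\mu)}2\,h_N([R,\infty))^2\le\int\varphi_R(x)\,\eta(dx)\le JR^{\mu-1}\,.
\end{equation}
With $R=1$, this bounds $\norm{h_N}$ uniformly in $N$. As $\mu<1$, it also shows
that $\sup_Nh_N([R,\infty))\to0$ when $R\to\infty$. By (B), a subsequence of
$(h_N)$ converges narrowly to some $h\in\M_{+,b}(S)$.

Let $\varphi\in C_c(S)$. Once $N$ is so large that $\varphi(x)=0$ for $x\ge N$,
the bracket in \eqref{eq:capped} equals $D\varphi(x,y)$. The function
$k\,D\varphi$ is bounded and continuous on $S^2$, so (C) allows us to pass to the
limit, and $h$ satisfies \eqref{eq:weakh}. By Lemma \ref{lem:reduction},
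$f(dx)=x^{-a}h(dx)$ is a stationary injection solution. It is nonzero because
$\eta\neq0$.
\end{proof}

\section{Nonexistence result}\label{sec:nonexistence}

We compare the injected mass with the mass that coagulation can move beyond a
given size $R$.

\begin{proof}[Proof of Theorem \ref{thm:nonexistence} (nonexistence)]
Suppose that $f$ is a stationary injection solution, and let $h(dx)=x^af(dx)$. By
Lemma \ref{lem:reduction} we may use $\varphi(x)=x\wedge R$, with $R\ge1$, in
\eqref{eq:weakh}. We have $D\varphi(x,y)=0$ if $x+y\le R$. Moreover,
$D\varphi(x,y)\le\varphi(x\wedge y)$ everywhere, because $\varphi$ is
nondecreasing. Thus \eqref{eq:k} gives, for any value of $\mu$,
\begin{equation}\label{eq:flux}
\int(x\wedge R)\,\eta(dx)\le c_2\iint_{\{x+y>R\}}
\frac{x\wedge y\wedge R}{(x\wedge y)^\mu}\,h(dx)h(dy)\,.
\end{equation}
If $\mu\ge1$, the integrand on the right is at most $1$. Since $h$ is finite, the
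right-hand side then tends to zero as $R\to\infty$. The left-hand side is at
least $\norm{\eta}>0$, which is a contradiction.
\end{proof}

\begin{remark}\label{rem:nonexistence}
This argument, including Lemma \ref{lem:reduction}, uses neither the lower bound
in \eqref{eq:kernel} nor the boundedness of $\supp\eta$.
\end{remark}

\section{Estimates and more general sources}\label{sec:estimates}

The two test functions used above also determine the size of every solution at
infinity.

\begin{proposition}\label{prop:estimates}
Let \eqref{eq:condK} and \eqref{eq:condeta} hold with $\mu<1$. Set
$\nu=\frac{1-\mu}2$, $A=(c_1\nu)^{-1/2}$ and $B=(2^{2+\nu}c_2A)^{-1}$. If $f$ is
any stationary injection solution, then $H(R)=\int_{[R,\infty)}x^af(dx)$ satisfies
\[
H(R)\le A\sqrt J\,R^{-\nu}\quad\text{for }R>0\,,\qquad\quad
H(R)\ge B\sqrt J\,R^{-\nu}\quad\text{for }R\ge L_\eta\,.
\]
\end{proposition}

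\begin{proof}
We use the bounded function $\varphi_R\wedge M$, $M>0$, in \eqref{eq:weakh}. Its
quotient by $x$ is nonincreasing, so $D(\varphi_R\wedge M)\ge0$ as in
\eqref{eq:subadd}. Letting $M\to\infty$, we obtain from Fatou's lemma and Lemma
\ref{lem:test}
\[
c_1\nu H(R)^2\le\frac12\iint k(x,y)D\varphi_R(x,y)\,h(dx)h(dy)
\le\int\varphi_R(x)\,\eta(dx)\le JR^{-2\nu}\,.
\]
This is the upper bound.

For $R\ge L_\eta$ we apply \eqref{eq:flux} with $2R$ in place of $R$. The
left-hand side equals $J$, and the integrand on the right is at most
$(x\wedge y\wedge2R)^{2\nu}$. If $x+y>2R$, then $x>R$ or $y>R$. Using symmetry,
Fubini's theorem and the upper bound, we find
\begin{align*}
J&\le2c_2H(R)\int(y\wedge2R)^{2\nu}h(dy)
=2c_2H(R)\int_0^{2R}2\nu\,t^{2\nu-1}H(t)\,dt\\
&\le4c_2A\sqrt J\,(2R)^\nu H(R)\,,
\end{align*}
which is the lower bound.
\end{proof}

\begin{remark}
Fix $b\in(0,1)$ with $Bb^{-\nu}\ge2A$. For $z\ge L_\eta/b$ we get
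\[
A\sqrt J\,z^{-\nu}\le H(bz)-H(z)\le\int_{[bz,z]}x^af(dx)\le A\sqrt J\,(bz)^{-\nu}\,.
\]
Since $a+\nu=\frac{\gamma+1}2$, the average $z^{-1}f([bz,z])$ lies between two
positive constant multiples of $\sqrt J\,z^{-(\gamma+3)/2}$. This is the power
law found in \cite[Proposition 6.3]{FLNV}.
\end{remark}

We finally drop the assumption that the source has bounded support. It is
remarked in \cite{FLNV} that a finite first moment suffices for existence, and
the existence theorem of \cite{Lau} assumes that all moments of order in $[0,1)$
are finite. For sources on $S$, the exact condition involves only the moment of
order $\mu$, which already appears in the a priori bounds of
\cite[Proposition 2.3]{Lau}. Unlike \cite{Lau}, we do not treat sources whose
support reaches the origin.

\begin{proposition}
Let \eqref{eq:condK} hold, and let $\eta\in\M_{+,b}(S)$, $\eta\neq0$. A solution
in the sense of Definition \ref{def:solution} exists if and only if
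\[
|\gamma+2\lambda|<1\qquad\text{and}\qquad
\int x^{|\gamma+2\lambda|}\,\eta(dx)<\infty\,.
\]
\end{proposition}

\begin{proof}
If a solution exists, then $\mu<1$ by Remark \ref{rem:nonexistence}. The bounded
nondecreasing function $\varphi(x)=(x\wedge R)^\mu$ satisfies
$D\varphi(x,y)\le(x\wedge y)^\mu$. Hence \eqref{eq:weakh} and \eqref{eq:k} give
$\int(x\wedge R)^\mu\eta(dx)\le c_2\norm{h}^2$, and we let $R\to\infty$.

Conversely, assume both conditions. For all large $N$ the restriction of $\eta$
to $S_N$ is nonzero, and we take it as the source in Proposition
\ref{prop:capped}. The first inequality in \eqref{eq:tail} remains valid. Since
$0\le\varphi_R(x)\le x^\mu$ and $\varphi_R\to0$ pointwise as $R\to\infty$, the
integral $\int\varphi_R\,d\eta$ is finite and tends to zero. Thus (B) applies,
and we pass to the limit as in the proof of Theorem \ref{thm:existence}.
\end{proof}

\end{document}
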